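\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{mathpazo}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divg}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{A short proof of the probabilistic Harnack inequality for stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Wang's probabilistic Harnack inequality for
$$\partial_tu=\divg(\mA\nabla u)+f(t,x,u;\omega)+g_i(t,x,u;\omega)\dot w^i_t$$
with measurable coefficients. Dividing $u$ by the exponential of a stochastic convolution removes the noise, after which the classical Harnack inequality applies to each sample path. Strict positivity of solutions follows.
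\end{abstract}
\maketitle

\section{Introduction}

A non-negative solution of a parabolic equation cannot be large at one time and very small at a later time. For divergence form equations with measurable coefficients, this is Moser's Harnack inequality \cite{Moser}. For stochastic heat equations with multiplicative noise, the qualitative counterpart, strict positivity, was proved by Mueller \cite{Mueller} and by Tessitore and Zabczyk \cite{TZ}. Dareiotis and Gerencs\'er \cite{DG} obtained a weak Harnack inequality for stochastic partial differential equations (SPDEs) with measurable coefficients and gradient noise. Wang \cite{Wang} proved a full Harnack inequality, in probability, for noise of order zero. The purpose of this note is to give a much shorter proof of Wang's theorem.

Let $B\subset\R^n$ be a connected open set and $U=(0,T)\times B$. The equation is
\begin{equation}\label{spde}
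\partial_tu=\divg(\mA\nabla u)+f(t,x,u;\omega)+g_i(t,x,u;\omega)\dot w^i_t .
\end{equation}
Here $w^1,w^2,\dots$ are independent Brownian motions with respect to a filtration on $(\Omega,\mathscr F,\PP)$, and repeated indices are summed. The coefficients $\mA$, $f$ and $g=(g_i)$ are progressively measurable functions of $(t,x,u;\omega)$. We write $|\cdot|$ for both Euclidean and $\ell^2$ norms. As in \cite{Wang}, we assume only that there are constants $\iota,\Lambda>0$ for which the following hold everywhere:

\smallskip
(1) uniform ellipticity: $\mA\xi\cdot\xi\ge\iota|\xi|^2$ and $|\mA\xi|\le\iota^{-1}|\xi|$ for all $\xi\in\R^n$;

(2) linear bound: $|f|+|g|\le\Lambda|u|$.
\smallskip

A \emph{solution} on $U$ is a progressively measurable $u\in L^2(\Omega\times(0,T);W^{1,2}(B))$, with paths almost surely in $L^\infty(0,T;L^2(B))$, such that for each $\varphi\in C_c^\infty(B)$, almost surely for all $t$,
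\begin{equation}\label{weak}
\ip{u(t),\varphi}=\ip{u(0),\varphi}+\int_0^t\big(\ip{f(u),\varphi}-\ip{\mA\nabla u,\nabla\varphi}\big)\,ds+\int_0^t\ip{g_i(u),\varphi}\,dw^i_s .
\end{equation}
The bracket is the inner product of $L^2(B)$.

We call a pair $(P,Q)$ of non-empty open subsets of $U$ \emph{admissible} if
$$Q\subset[t_1,t_2]\times K,\qquad P\subset[t_3,T]\times K$$
for some compact $K\subset B$ and some $0<t_1<t_2<t_3<T$. This is the configuration of \cite[Theorem 1.1 and Figure 1]{Wang}.

\begin{theorem}[Probabilistic Harnack inequality]\label{main}
Let $U$ be bounded, let $(P,Q)$ be admissible and let $\epsilon>0$. There is a constant $\varGamma_0$, depending only on $n,\iota,\Lambda,\epsilon$ and the sets $U,P,Q$, with the following property. Every non-negative solution $u$ of \eqref{spde} on $U$ has a version that is continuous in $U$, and
\begin{equation}\label{ratio}
\PP\Big\{\sup_Qu>\varGamma_0\inf_Pu\Big\}\le\epsilon .
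\end{equation}
In particular, for all $\varGamma>\varGamma_0$ and $a>0$,
\begin{equation}\label{level}
\PP\Big\{\sup_Qu>a,\ \ \varGamma\inf_Pu\le a\Big\}\le\epsilon .
\end{equation}
\end{theorem}

Inequality \eqref{level} is \cite[Theorem 1.1]{Wang}. The form \eqref{ratio} says slightly more, since a single exceptional event serves all levels $a$. We also recover \cite[Theorem 1.2]{Wang}.

\begin{theorem}\label{positive}
Suppose that $u$ solves \eqref{spde} on $(0,T)\times\R^n$ for every $T$, and that $u(0)=u_0$ is a non-negative, non-zero element of $L^2(\R^n)$. Then, with probability one, $u>0$ everywhere on $(0,\infty)\times\R^n$.
\end{theorem}

The proof in \cite{Wang}, which is the only one we know, rebuilds each step of Moser's method as an estimate of tail probabilities. It requires a notion of stochastic sub-solution, a stochastic De Giorgi iteration, a second iteration to lower the exponents, and a logarithmic estimate on infinitely many cubes that feeds into the John--Nirenberg lemmas of \cite{FG}. We replace all of this by the substitution
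$$v=e^{-z}u,\qquad\text{where}\qquad dz=\Delta z\,dt+\frac{g_i(u)}{u}\,dw^i_t,\quad z(0)=0.$$
The function $v$ solves a linear homogeneous equation without noise. Since $|g(u)/u|\le\Lambda$, the estimates for $z$ do not depend on $u$. Apart from textbook stochastic calculus and the Sobolev inequality, the proof of {\sc Theorem \ref{main}} quotes one result: the deterministic Harnack inequality with lower order terms, due to Aronson and Serrin \cite{AS}. Any proof must quote or reprove a deterministic Harnack inequality, because the case $f=g=0$ of {\sc Theorem \ref{main}} contains Moser's theorem.

The substitution has several precedents. Removing linear multiplicative noise by the exponential of the driving process is classical; see Barbu and R\"ockner \cite{BR}. It requires a noise coefficient that is regular in $x$, which $g(u)/u$ need not be. Debussche, De Moor and Hofmanov\'a \cite{DMH} and Hsu, Wang and Wang \cite{HWW} reduce H\"older regularity to the deterministic theory by \emph{subtracting} from $u$ the stochastic convolution of $g(u)$. This loses the sign of the solution and the homogeneity of the equation, and both are needed here. Our substitution is their device applied to $\log u$. It is also the analogue, for It\^o noise, of the exponential transform used by Hairer and Labb\'e \cite{HL} for the parabolic Anderson model. A different reduction to a random PDE, for smooth transport noise, is given in \cite{ASV}.

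{\sc Section 2} outlines the argument and deduces both theorems from two propositions. The first, a bound for $z$, is proved in {\sc Section 3}. The second, the equation for $v$, is proved in {\sc Section 4}.

\section{Outline of the proof}

We write $\norm{\cdot}_{p,D}$ for the norm of $L^p(D)$, and take $U$ bounded. Consider first the deterministic equation
\begin{equation}\label{pde}
\partial_tv=\divg(A\nabla v+bv)+\beta\cdot\nabla v+\gamma v\quad\text{in }U.
\end{equation}
A weak solution is a function $v\in L^\infty(0,T;L^2(B))$ with $\nabla v\in L^2_{\rm loc}(U)$ that satisfies \eqref{pde} in the sense of distributions.

\begin{theorem}[Aronson and Serrin \cite{AS}]\label{det}
Let $p>n+2$. Let $A(t,x)$ be a measurable matrix satisfying the bounds in \textup{(1)}, and suppose that
$$\norm{b}_{p,U}+\norm{\beta}_{p,U}+\norm{\gamma}_{p/2,U}\le M.$$
Then every non-negative weak solution $v$ of \eqref{pde} has a continuous representative in $U$, and for every admissible pair $(P,Q)$,
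$$\sup_Qv\le H\inf_Pv,\qquad H=H(n,\iota,p,M,U,P,Q).$$
\end{theorem}

We recall how this form follows from the one for standard cylinders in \cite{AS}. The latter gives $v(s,y)\le Cv(t,x)$, with $C=C(n,\iota,p,M,\rho)\ge1$, whenever $7\rho^2\le t-s\le8\rho^2$, $|x-y|\le\rho/2$ and $[t-9\rho^2,t]\times(x+[-3\rho,3\rho]^n)\subset U$. Any two points of $K$ are connected by a path whose length is bounded above, and whose distance from $\partial B$ is bounded below, in terms of $K$ and $B$. Along such a path, go from $(s,y)\in Q$ to $(t,x)\in P$ in $\lceil(t-s)/(8\rho^2)\rceil$ equal steps. Since $t-s\ge t_3-t_2$, all steps are of the above kind once $\rho$ is small in terms of $U,P,Q$. Thus $H=C^{1+T/(8\rho^2)}$ will do.

We bring \eqref{spde} to the form \eqref{pde} in three steps.

\medskip
\noindent{\bf Step 1: make the equation linear.} Given a solution $u$, put
$$A=\mA(t,x,u),\qquad c=\frac{f(t,x,u)}u,\qquad\sigma_i=\frac{g_i(t,x,u)}u,$$
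with $c=0$ and $\sigma=0$ where $u=0$ or $x\notin B$. These fields are progressively measurable. By (2) we have $|c|+|\sigma|\le\Lambda$, and $f,g$ vanish where $u$ does. Hence, in the sense of \eqref{weak},
\begin{equation}\label{linear}
du=\big(\divg(A\nabla u)+cu\big)\,dt+\sigma_iu\,dw^i_t .
\end{equation}

\medskip
\noindent{\bf Step 2: solve the heat equation driven by $\sigma$.} Let $S_t=e^{t\Delta}$ be the heat semigroup on $\R^n$, and define
\begin{equation}\label{defz}
z(t,x)=\int_0^t\big(S_{t-s}\sigma_i(s)\big)(x)\,dw^i_s .
\end{equation}

\begin{prop}\label{bound}
The field $z$ has a version that is continuous on $[0,T]\times\R^n$. For every $p\ge3$ there is a constant $C_0=C_0(n,p,\Lambda,U)$ such that
$$\EE\Big[\sup_U|z|+\norm{\nabla z}_{p,U}\Big]\le C_0 .$$
\end{prop}

\noindent{\bf Step 3: divide by $e^z$.} The martingale parts of $u$ and $e^z$ are $\sigma_iu\,dw^i_t$ and $\sigma_ie^z\,dw^i_t$, so they cancel in the quotient.

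\begin{prop}\label{transform}
Almost surely, $v=e^{-z}u$ is a weak solution of \eqref{pde} with
\begin{equation}\label{coeff}
b=(A-\Id)\nabla z,\qquad\beta=(A^{\top}+\Id)\nabla z,\qquad\gamma=A\nabla z\cdot\nabla z+c-\tfrac12|\sigma|^2 .
\end{equation}
\end{prop}

Granting the two propositions, we prove the theorems.

\begin{proof}[Proof of {\sc Theorem \ref{main}}]
Take $p=n+3$ and let $X=\sup_U|z|+\norm{\nabla z}_{p,U}$, which is almost surely finite. The coefficients \eqref{coeff} satisfy
$$\norm b_{p,U}+\norm\beta_{p,U}+\norm\gamma_{p/2,U}\le M(X):=2(1+\iota^{-1})X+\iota^{-1}X^2+(\Lambda+\Lambda^2)|U|^{2/p}.$$
By {\sc Proposition \ref{transform}}, we can apply {\sc Theorem \ref{det}} to almost every path of $v\ge0$. In particular $u=e^zv$ has a continuous version.

Let $L=C_0/\epsilon$, and let $H$ be the constant of {\sc Theorem \ref{det}} for $M=M(L)$. Almost surely on the event $\{X\le L\}$,
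$$\sup_Qu\le e^L\sup_Qv\le e^LH\inf_Pv\le e^{2L}H\inf_Pu .$$
By {\sc Proposition \ref{bound}} and Markov's inequality, $\PP\{X>L\}\le\epsilon$. This proves \eqref{ratio} with $\varGamma_0=e^{2L}H$. The event in \eqref{level} is contained in the event in \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of {\sc Theorem \ref{positive}}]
The deduction is essentially that of \cite{Wang}. Non-negativity is the usual maximum principle (see \cite{Kry13}). Indeed, It\^o's formula for the negative part states that
$$\norm{u^-(t)}_{2,\R^n}^2-\int_0^t\!\int_{\{u(s)<0\}}\big(2uf(u)+|g(u)|^2-2\mA\nabla u\cdot\nabla u\big)\,dx\,ds$$
is a local martingale, which here starts from $0$. By (1), (2), localization and Fatou's lemma,
$$\EE\norm{u^-(t)}_{2,\R^n}^2\le(2\Lambda+\Lambda^2)\int_0^t\EE\norm{u^-(s)}_{2,\R^n}^2\,ds<\infty ,$$
and Gronwall's inequality gives $u\ge0$.

Thus {\sc Theorem \ref{main}} applies on every bounded cylinder, and we may take $u$ continuous on $(0,\infty)\times\R^n$. Consider the countably many pairs
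$$Q=(t_1,t_2)\times\{|x|<k\},\qquad P=(t_3,t_4)\times\{|x|<k\},$$
with $k$ a positive integer and $0<t_1<t_2<t_3<t_4$ rational. For each pair, \eqref{ratio} shows that the event $\{\inf_Pu=0<\sup_Qu\}$ has probability at most $\epsilon$ for every $\epsilon$, so it is null. Outside the union of these events, a zero of $u$ at a time $t>0$ forces $u\equiv0$ on $(0,t)\times\R^n$. This has probability zero: choose $\varphi\in C_c^\infty(\R^n)$ with $\ip{u_0,\varphi}\ne0$, and note that $\ip{u(s),\varphi}\to\ip{u_0,\varphi}$ almost surely as $s\to0$, by \eqref{weak}.
\end{proof}

\section{Bounds for the stochastic convolution}

This section proves {\sc Proposition \ref{bound}}, that is, the bounds for $\sup_U|z|$ and $\norm{\nabla z}_{p,U}$. They are a special case of Krylov's $L^p$ estimates for the stochastic heat equation \cite{Kry96}, and a reader who knows these may go on to {\sc Section 4}. We include a direct proof.

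We begin with a classical Littlewood--Paley inequality. The martingale method of proof goes back to Meyer \cite{Meyer}; see \cite{BO} for the space-time martingales used here.

\begin{lem}\label{LP}
For $h\in C_c^\infty(\R^n;\ell^2)$ let $G[h]=\int_0^TS_r\big(|\nabla S_rh|^2\big)\,dr$. Then for $p\ge2$,
$$\int_{\R^n}G[h]^{p/2}\,dx\le C_p\int_{\R^n}|h|^p\,dx .$$
\end{lem}

\begin{proof}
Let $W$ be a Brownian motion in $\R^n$ with generator $\Delta$ and $W_0=0$, on an auxiliary probability space with expectation $\EE'$. For $y\in\R^n$, the $\ell^2$-valued martingale $(S_{T-t}h)(y+W_t)$, $0\le t\le T$, ends at $h(y+W_T)$. Its total quadratic variation is $2J(y)$, where
$$J(y)=\int_0^T|\nabla S_{T-t}h|^2(y+W_t)\,dt .$$
The Burkholder--Davis--Gundy (BDG) and Doob inequalities give $\EE'J(y)^{p/2}\le C_p\EE'|h(y+W_T)|^p$. Since $W_t-W_T$ has the law of $W_{T-t}$, we have $G[h](x)=\EE'J(x-W_T)$. By Jensen's inequality and the translation invariance of Lebesgue measure,
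\[
\int G[h]^{p/2}\,dx\le\EE'\!\int J(x-W_T)^{p/2}\,dx=\EE'\!\int J(y)^{p/2}\,dy\le C_p\int|h|^p\,dy .\qedhere
\]
\end{proof}

From now on, a subscript $\delta$ denotes convolution in $x$ with a standard non-negative mollifier supported in $\{|x|\le\delta\}$.

\begin{proof}[Proof of {\sc Proposition \ref{bound}}]
\emph{The supremum.} If $|h|\le\Lambda$, then $|S_rh|\le\Lambda$, $|\nabla S_rh|\le C\Lambda r^{-1/2}$ and $|\partial_rS_rh|\le C\Lambda r^{-1}$. So, for $\tau\ge0$ and $d=(\tau+|x-y|^2)^{1/2}$,
$$|S_{r+\tau}h(x)-S_rh(y)|\le C\Lambda\min\{1,d/\sqrt r\}\le C\Lambda\,d^{1/2}r^{-1/4}.$$
For $0\le t\le t+\tau\le T$ and $m\ge2$, the BDG inequality then gives
$$\EE|z(t+\tau,x)-z(t,y)|^m\le C\Lambda^m\Big(\tau+d\int_0^tr^{-1/2}\,dr\Big)^{m/2}\le C\Lambda^md^{m/2},$$
with $C=C(n,m,T)$. Take $m>4(n+1)$. Since $z(0)=0$, Kolmogorov's criterion yields a continuous version with $\EE\sup_U|z|\le C(n,U)\Lambda$.

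\emph{The gradient.} Put $Z=\nabla z_\delta$ and $h=\sigma_\delta$. The field $\nabla h$ is bounded and supported in a fixed bounded set. By the stochastic Fubini theorem, for $0\le s\le t$,
\begin{equation}\label{mart}
\big(S_{t-s}Z(s)\big)(x)=\int_0^s\big(\nabla S_{t-r}h_i(r)\big)(x)\,dw^i_r .
\end{equation}
The case $s=t$ and the BDG inequality show that
$$Y:=\EE\int_0^T\!\!\int_{\R^n}|Z|^p\,dx\,dt\le C\,\EE\int_0^T\!\!\int_{\R^n}|\nabla h|^p\,dx\,dt<\infty .$$
We need a bound that is independent of $\delta$. For fixed $(t,x)$, \eqref{mart} is a martingale in $s$ with a bounded integrand. Apply It\^o's formula to the $p$-th power of its norm. Since $p\ge3$, Jensen's inequality gives $|S_{t-s}Z|^{p-2}\le S_{t-s}(|Z|^{p-2})$, and so
$$\EE|Z(t,x)|^p\le p^2\,\EE\int_0^tS_{t-s}\big(|Z(s)|^{p-2}\big)(x)\,\big|\nabla S_{t-s}h(s)\big|^2(x)\,ds .$$
Integrate over $x$ and $t$, and use the symmetry of $S_{t-s}$ to move it onto the second factor. H\"older's inequality, {\sc Lemma \ref{LP}} and the bound $\int|h(s)|^p\,dx\le\Lambda^p|B|$ give
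$$Y\le p^2\,\EE\int_0^T\!\!\int_{\R^n}|Z(s)|^{p-2}\,G[h(s)]\,dx\,ds\le p^2\,Y^{1-2/p}\big(C_p\Lambda^p|U|\big)^{2/p}.$$
Hence $Y\le p^pC_p\Lambda^p|U|$. Let $\delta\to0$ along a sequence. Then $z_\delta\to z$ uniformly on $U$. By Fatou's lemma and weak compactness in $L^p(U)$, we get $\nabla z\in L^p(U)$ almost surely and $\EE\norm{\nabla z}_{p,U}^p\le p^pC_p\Lambda^p|U|$.
\end{proof}

\section{Removal of the noise}

It remains to prove {\sc Proposition \ref{transform}}, which says that $v=e^{-z}u$ solves \eqref{pde} with the coefficients \eqref{coeff}. This is It\^o's product rule, which we justify by mollifying in $x$.

\begin{proof}[Proof of {\sc Proposition \ref{transform}}]
Let $B'$ be open with compact closure in $B$, let $U'=(0,T)\times B'$, and let $\delta<\operatorname{dist}(B',\partial B)$. For each $x\in B'$, the processes $u_\delta(\cdot,x)$ and $z_\delta(\cdot,x)$ are real semimartingales:
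$$du_\delta=\big(\divg(A\nabla u)_\delta+(cu)_\delta\big)\,dt+(\sigma_iu)_\delta\,dw^i_t,\qquad dz_\delta=\Delta z_\delta\,dt+(\sigma_i)_\delta\,dw^i_t .$$
The first identity is \eqref{linear} tested against the mollifier. The second follows from \eqref{defz} and the stochastic Fubini theorem. By It\^o's formula, $v^\delta:=e^{-z_\delta}u_\delta$ satisfies
$$dv^\delta=\big(e^{-z_\delta}\divg(A\nabla u)_\delta-v^\delta\Delta z_\delta+e^{-z_\delta}F^\delta\big)\,dt+e^{-z_\delta}R_i^\delta\,dw^i_t,$$
where
$$F^\delta=(cu)_\delta+\tfrac12|\sigma_\delta|^2u_\delta-\sigma_\delta\cdot(\sigma u)_\delta,\qquad R^\delta=(\sigma u)_\delta-\sigma_\delta u_\delta .$$
Multiply by $\varphi\in C_c^\infty(U')$ and integrate. The stochastic Fubini theorem and integration by parts give, almost surely,
\begin{equation}\label{approx}
\begin{split}
-\int_Uv^\delta\partial_t\varphi={}&\int_U\Big[-(A\nabla u)_\delta\cdot\nabla(e^{-z_\delta}\varphi)+\nabla z_\delta\cdot\nabla(v^\delta\varphi)+e^{-z_\delta}F^\delta\varphi\Big]\\
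&+\int_0^T\ip{e^{-z_\delta}R^\delta_i,\varphi}\,dw^i_t .
\end{split}
\end{equation}

We now let $\delta\to0$. Put $q=2(n+2)/n$, so that $\frac1q+\frac1{n+2}=\frac12$. Almost every path of $u$ lies in $L^\infty(0,T;L^2(B))\cap L^2(0,T;W^{1,2}(B))$. By the parabolic Sobolev inequality, it lies in $L^q((0,T)\times K')$ for every compact $K'\subset B$. Together with {\sc Proposition \ref{bound}}, this shows that almost surely, on $U'$,
\begin{gather*}
z_\delta\to z\ \text{ uniformly},\qquad\nabla z_\delta\to\nabla z\ \text{ and }\ \sigma_\delta\to\sigma\ \text{ in }L^{n+2},\qquad u_\delta\to u\ \text{ in }L^q,\\
\psi_\delta\to\psi\ \text{ in }L^2\quad\text{for }\psi=\nabla u,\ A\nabla u,\ cu,\ \sigma u .
\end{gather*}
By H\"older's inequality, $u_\delta\nabla z_\delta\to u\nabla z$ and $\sigma_\delta u_\delta\to\sigma u$ in $L^2(U')$. It follows that $F^\delta\to(c-\frac12|\sigma|^2)u$ in $L^1(U')$, and that in $L^2(U')$,
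$$R^\delta\to0,\qquad v^\delta\to v,\qquad\nabla v^\delta\to e^{-z}(\nabla u-u\nabla z).$$
In particular $\nabla v\in L^2(U')$ and $e^{-z}\nabla u=\nabla v+v\nabla z$. Also $v\in L^\infty(0,T;L^2(B))$, because $z$ is bounded on $U$.

The stochastic integral in \eqref{approx} has quadratic variation at most $|B|\sup_{U'}|e^{-z_\delta}\varphi|^2\,\norm{R^\delta}_{2,U'}^2$. This tends to zero almost surely, so the integral tends to zero in probability. The other terms converge almost surely, and we obtain
$$-\int_Uv\,\partial_t\varphi=\int_U\Big[-A(\nabla v+v\nabla z)\cdot(\nabla\varphi-\varphi\nabla z)+\nabla z\cdot(v\nabla\varphi+\varphi\nabla v)+\big(c-\tfrac12|\sigma|^2\big)v\varphi\Big].$$
Collecting the terms that multiply $\nabla\varphi$ and $\varphi$, we can write this as
$$-\int_Uv\,\partial_t\varphi=\int_U\Big[-(A\nabla v+bv)\cdot\nabla\varphi+(\beta\cdot\nabla v+\gamma v)\varphi\Big],$$
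with $b,\beta,\gamma$ as in \eqref{coeff}.

So far the exceptional null set depends on $\varphi$. However, $v$, $A\nabla v+bv$ and $\beta\cdot\nabla v+\gamma v$ are almost surely integrable on $U'$, so both sides are continuous in $\varphi$ for the $C^1$ norm. It therefore suffices to use countably many sets $B'$ exhausting $B$ and, for each of them, a countable $C^1$-dense family of test functions. Outside a single null set, the identity then holds for all $\varphi\in C_c^\infty(U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASV} A.~Agresti, M.~Sauerbrey and M.~Veraar, \emph{A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise}, arXiv:2511.12692.

\bibitem{AS} D.~G.~Aronson and J.~Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{25} (1967), 81--122.

\bibitem{BO} R.~Ba\~nuelos and A.~Osekowski, \emph{Sharp weighted $L^2$ inequalities for square functions}, arXiv:1603.07618.

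\bibitem{BR} V.~Barbu and M.~R\"ockner, \emph{An operatorial approach to stochastic partial differential equations driven by linear multiplicative noise}, J. Eur. Math. Soc. \textbf{17} (2015), 1789--1815.

\bibitem{DG} K.~Dareiotis and M.~Gerencs\'er, \emph{Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs}, J. Differential Equations \textbf{262} (2017), 615--632.

\bibitem{DMH} A.~Debussche, S.~De Moor and M.~Hofmanov\'a, \emph{A regularity result for quasilinear stochastic partial differential equations of parabolic type}, SIAM J. Math. Anal. \textbf{47} (2015), 1590--1614.

\bibitem{FG} E.~B.~Fabes and N.~Garofalo, \emph{Parabolic B.M.O. and Harnack's inequality}, Proc. Amer. Math. Soc. \textbf{95} (1985), 63--69.

\bibitem{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab. \textbf{20} (2015); arXiv:1501.00692.

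\bibitem{HWW} E.~P.~Hsu, Y.~Wang and Z.~Wang, \emph{Stochastic De Giorgi iteration and regularity of stochastic partial differential equations}, Ann. Probab. \textbf{45} (2017); arXiv:1312.3311.

\bibitem{Kry96} N.~V.~Krylov, \emph{On $L_p$-theory of stochastic partial differential equations in the whole space}, SIAM J. Math. Anal. \textbf{27} (1996), 313--340.

\bibitem{Kry13} N.~V.~Krylov, \emph{A relatively short proof of It\^o's formula for SPDEs and its applications}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{1} (2013), 152--174.

\bibitem{Meyer} P.-A.~Meyer, \emph{D\'emonstration probabiliste de certaines in\'egalit\'es de Littlewood--Paley}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. \textbf{511}, Springer, 1976.

\bibitem{Moser} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Mueller} C.~Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. \textbf{37} (1991), 225--245.

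\bibitem{TZ} G.~Tessitore and J.~Zabczyk, \emph{Strict positivity for stochastic heat equations}, Stochastic Process. Appl. \textbf{77} (1998), 83--98.

\bibitem{Wang} Z.~Wang, \emph{A probabilistic Harnack inequality and strict positivity of stochastic partial differential equations}, arXiv:1609.00769.

\end{thebibliography}

\end{document}
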